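# Strong Approximations of Arbitrary Order for Empirical Processes Indexed by Smooth Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the empirical process of a $d$-variate sample has a strong asymptotic expansion to every order. Suppose the data have a density bounded above and below on a cube. We construct polynomials $Q_1,Q_2,\dots$ of a Brownian bridge, not depending on the sample size $n$, such that the empirical process can be coupled with $Q_1+n^{-1/2}Q_2+\dots+n^{-(k-1)/2}Q_k$. The uniform error is $O(n^{-k/2})$ over any VC-type class of Hölder smoothness $s>kd/2$. For $k\ge2$ this is smaller than the Komlós–Major–Tusnády rate. For less smooth classes the exponent is $s/d$, and no Gaussian polynomial of bounded degree achieves a larger one. As a consequence, we find the exact asymptotic constant of the best Gaussian strong approximation when $s>d/2$. For residual-based processes with bandwidth $b$, matching $k+1$ moments gives the rate $(nb^d)^{-k/2}$, up to logarithms, and this exponent is optimal. In particular, local polynomial estimators with unskewed errors admit a Gaussian strong approximation at rate $(nb^d)^{-1}$, up to logarithms.

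## 1. Introduction

Consider an i.i.d. sample $x_1,\dots,x_n$ from a law $\mathbb P_X$ on $\mathbb R^d$, and its empirical process

$$X_n(h)=\frac1{\sqrt n}\sum_{i=1}^n\big(h(x_i)-\mathbb E h(x_i)\big),\qquad h\in\mathcal H.$$

A strong approximation puts $X_n$ and a simpler process on one probability space, so that they are close in the norm $\|T\|_{\mathcal H}=\sup_{h\in\mathcal H}|T(h)|$. Such a coupling controls all Lipschitz functionals at once. It also remains meaningful when $\mathcal H$ changes with $n$ and there is no weak limit, as happens for kernel estimators.

The usual target is the $\mathbb P_X$-Brownian bridge $Z$. For $d=1$, Komlós, Major and Tusnády [16] (KMT) obtained the error $n^{-1/2}\log n$. For $d\ge2$ and VC-type classes of bounded variation, Rio [20] obtained $n^{-1/(2d)}\sqrt{\log n}$. Cattaneo and Yu [6] improved this to $n^{-1/d}\sqrt{\log n}+n^{-1/2}\log n$ for Lipschitz classes. For kernel regression with bandwidth $b$, they obtained $(nb^d)^{-1/(d+2)}$, up to logarithms. This line of work meets two obstacles.

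1. Its couplings are built from cell counts, so they cannot use more than one derivative of $h$. As [6] points out, further progress requires a coupling for projections of higher order than Haar's.

2. Its benchmark is the rate $n^{-1/2}$, which has two separate causes. One is the integrality of counts, which does not affect smooth functions. The other is skewness, which is a defect of the Gaussian target. In fixed dimension the Cornish–Fisher expansion removes skewness and the higher cumulants. To our knowledge, no such coupling was available for empirical processes.

This paper removes both obstacles. Theorem 1 in Section 3 gives, for VC-type classes of smoothness $s>(k-1)d/2$ and any $\theta>0$,

$$\Big\|X_n-Z-\frac{Q_2}{n^{1/2}}-\dots-\frac{Q_k}{n^{(k-1)/2}}\Big\|_{\mathcal H}=O_{\mathbb P}\big(n^{-k/2}+n^{\theta-s/d}\big).\tag{1}$$

Here $Q_m$ is a polynomial of degree $m$ in $Z$ that does not depend on $n$. The density of the data need not be smooth. For classes localized at scale $b$, the effective sample size $nb^d$ takes the place of $n$.

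The case $k=1$ of (1) answers the question in [6] of whether smoothness yields the KMT rate when $d\ge3$. The main contribution is the case $k\ge2$, which also settles the Gaussian problem for smooth classes. Theorem 2 shows that the smallest possible value of $\sqrt n\,\mathbb E\|X_n-Z\|_{\mathcal H}$ converges, and identifies the limit.

Section 4 treats residual-based processes, which include linear smoothers. Section 5 presents the finite-dimensional theorem behind these results. It shows that a projection of the process onto as many as $n^{1-2\delta}$ spline functions is within $n^{-A}$ of a Gaussian polynomial, for any $\delta,A>0$. Section 6 gives lower bounds, and the appendices contain all proofs.

We do not remove the factor $n^\theta$ in (1), and we do not track powers of logarithms. In particular, the bound in [6] is slightly better than ours when $k=s=1$ and $d\ge2$.

### 1.1. Related Literature

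The closest work on processes is that of Cattaneo, Masini and Underwood [5]. They match $r$ moments in Yurinskii's coupling and obtain the rate $n^{-(r-1)/(2r+2+ur)}$, up to logarithms, for VC-type classes with covering exponent $u$. Their assumptions are much weaker than ours, but their exponent stays below $1/2$. Expansions of distributions or expectations in high or infinite dimension appear in [12], [7] and [14]. They concern particular sets or smooth functionals, and do not produce couplings.

In fixed dimension, higher-order transport bounds are due to Davie [9], who used polynomial perturbations of Gaussian vectors, and to Bobkov [4]. Both develop the idea of Cornish and Fisher [8]. Theorem 2 extends a univariate limit found by Esseen [11]; see also Rio [21].

Several ingredients of our proofs come from elsewhere:

- the cumulant expansion of Barbour [2];
- the construction of a transport by a flow, as in Moser [19], solved order by order as in Lüscher [18];
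- triangular maps, as in the Knothe–Rosenblatt rearrangement;
- integration by parts on a smooth component of the summands, as in Bally and Caramellino [1];
- the multiplication of smoothness bounds over independent blocks, as in Röllin and Ross [22];
- the decay of spline projection kernels, due to Demko [10].

Our lower bound for VC-type classes follows Beck [3] in exploiting the discreteness of the sample. The new steps are a triangular expansion whose terms are bounded scale by scale, and a smoothness estimate that holds in nearly $n$ dimensions.

## 2. Notation

We write $\epsilon=n^{-1/2}$ and $D_j=2^{jd}$. The norm $\|\cdot\|_q$ is the $L^q$ norm of a random variable, $\|f\|_\mu$ is the $L^2(\mu)$ norm of a function, and $\|f\|_\infty$ is its supremum norm. The Hölder space $C^s$ is defined so that $s=1$ gives the bounded Lipschitz functions. The letters $\Lambda,\Lambda_r,\dots$ denote fixed bounds in the assumptions. Constants $c,C>0$ may depend on these and on other fixed parameters, but never on $n$, $b$, or the levels $j,J$.

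We use Rosenthal's inequality, Kantorovich duality, and the Gaussian Poincaré inequality $\operatorname{Var}F(Z)\le\mathbb E|\nabla F(Z)|^2$. We also use hypercontractivity [13, Theorem 5.10]: a Gaussian polynomial $U$ of degree at most $m$ satisfies $\|U\|_q\le(q-1)^{m/2}\|U\|_2$ for $q\ge2$.

### 2.1. Main Definitions

**Definition 1.** Let $s>0$ and $b\in(0,1]$. A class $\mathcal H$ is *$s$-smooth at scale $b$* if each member is the restriction to $[0,1]^d$ of a function $b^{-d/2}u((\cdot-w)/b)$. Here $w\in[0,1]^d$, $u$ is supported in $[-\Lambda,\Lambda]^d$, and $\|u\|_{C^s}\le\Lambda$. The *effective sample size* is $N=nb^d$.

Every bounded subset of $C^s([0,1]^d)$ is $s$-smooth at scale $1$.

**Definition 2.** Such a class is *of VC type* if, for each $t\in(0,1)$, it is covered by $(\Lambda/(bt))^\Lambda$ balls of radius $t$ in the supremum norm.

For these classes the usual VC-type condition implies Definition 2, by interpolation between the $L^2$ and Hölder norms.

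**Definition 3.** Fix an integer $\bar s\ge1$. Let $\mathcal S_j$ be the space of continuous functions on $[0,1]^d$ that, on each dyadic cube of side $2^{-j}$, are polynomials of degree at most $\bar s$ in each variable. Given a measure $\mu$, let $P_j$ be the $L^2(\mu)$ projection onto $\mathcal S_j$.

**Definition 4.** A *polynomial process of degree $m$* is a linear map from a space of functions into the $L^2$ closure of the polynomials of degree at most $m$ in a Gaussian family.

## 3. General Empirical Process

**Theorem 1.** *Suppose $\mathbb P_X$ has a Lebesgue density on $[0,1]^d$ with values in $[\Lambda^{-1},\Lambda]$, and take $\mu=\mathbb P_X$. There are processes $Q_1,Q_2,\dots$ on $\bigcup_j\mathcal S_j$, determined by $\mathbb P_X$ and $\bar s$ alone, with the following properties. The first is the Brownian bridge $Z$, and $Q_m$ is a centered polynomial process of degree $m$ in $Z$.*

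*Let $\mathcal H$ be $s$-smooth at scale $b$, with $s\le\bar s$, and assume one of the following:*

*(i) $\mathcal H$ is of VC type, and $s_*=s$;*

*(ii) $b=1$, and $s_*=s-d/2$.*

*Let $k\ge1$ satisfy $s_*>(k-1)d/2$. Then $Q_m(h)=\lim_jQ_m(P_jh)$ exists uniformly on $\mathcal H$ for $m\le k$, almost surely. If $q\ge1$, $\theta\in(0,1)$ and $N\ge n^\theta$, then for all large $n$ there is a coupling with*

$$\Big\|\,\Big\|X_n-\sum_{m=1}^kn^{-(m-1)/2}Q_m\Big\|_{\mathcal H}\Big\|_q\le C\Big\{N^{-k/2}\log^C(e/b)+n^\theta N^{-s_*/d}\Big\}.$$

Since $q$ is arbitrary, the Borel–Cantelli lemma turns this into an almost sure bound at the cost of another factor $n^\theta$. There one keeps the data sequence and uses a new copy of $(Q_m)$ for each $n$.

The first correction has a simple form. Let $W_0$ be the space of mean-zero functions in $\mathcal S_0$, and let $W_j=\mathcal S_j\ominus\mathcal S_{j-1}$ for $j\ge1$. Let $Z_j$ be the random function in $W_j$ that represents $Z$ on $W_j$, and put $Z_{<j}=\sum_{l<j}Z_l$. For $h\in W_j$, the variable $Q_2(h)$ is the centered version of

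$$\frac16\int h\,\big(3Z_{<j}^2+3Z_{<j}Z_j+Z_j^2\big)\,d\mathbb P_X.\tag{2}$$

The pointwise Cornish–Fisher correction would be the square of white noise, which does not exist. In (2), a function at level $j$ is corrected using only noise at levels up to $j$. All the $Q_m$ have this triangular structure.

### 3.1. Special Cases and Related Literature

**Corollary 1** (Fixed classes). *Let $\mathbb P_X$ be as in Theorem 1, and let $\mathcal H$ be bounded in $C^s([0,1]^d)$. The expansion of order $k$ has error $O(n^{-k/2})$ in every $L^q$ if $s>(k+1)d/2$. If $\mathcal H$ is of VC type, $s>kd/2$ suffices.*

This follows by taking $\theta$ small. For Hölder balls with $s>d\ge3$, the Gaussian rates in [15] and [6] are $n^{-(s-d)/(2sd)}$ and $n^{-(2s-d)/(2sd)}$, up to logarithms. Corollary 1 gives $n^{-1/2}$, and each further $d/2$ derivatives gain another factor $n^{-1/2}$.

**Example 1** (Kernel Density Estimation). Let $\mathsf K\in C^s$ have compact support, and let $\widehat f$ be the kernel density estimator with bandwidth $b$. Then

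$$\sqrt{nb^d}\,\big(\widehat f(w)-\mathbb E\widehat f(w)\big)=X_n(h_w),\qquad h_w=b^{-d/2}\mathsf K\big((\cdot-w)/b\big).$$

The class $\{h_w:w\in[0,1]^d\}$ satisfies (i). Suppose $s>kd/2$ and $nb^d$ grows at least like a power of $n$. Then the expansion of order $k$ has error $(nb^d)^{-k/2}\log^C(e/b)$, uniformly up to the boundary.

### 3.2. The Best Gaussian Approximation

**Theorem 2.** *In the setting of Theorem 1, let $\mathcal H$ be a fixed class with $b=1$ and $s_*>d/2$. Let $\mathcal W_n$ be the infimum of $\mathbb E\|X_n-Z\|_{\mathcal H}$ over all couplings, and write $\bar h=h-\mathbb Eh(x_1)$. Then*

$$\lim_{n\to\infty}\sqrt n\,\mathcal W_n=\frac16\sup\sum_{l,l',l''=1}^M\mathbb E\big[\bar h_l\bar h_{l'}\bar h_{l''}(x_1)\big]\,\mathbb E\big[\partial_{ll'l''}\varphi\big(Z(h_1),\dots,Z(h_M)\big)\big]<\infty.$$

*The supremum is over $M\ge1$, functions $h_1,\dots,h_M\in\mathcal H$, and smooth $\varphi:\mathbb R^M\to\mathbb R$ whose derivatives are all bounded and satisfy $\sum_l|\partial_l\varphi|\le1$.*

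Taking $\varphi$ to be the sine of a linear form shows that the limit is positive unless all third cumulants vanish on $\mathcal H$. For one standardized function with skewness $\kappa$, the limit is $|\kappa|\,\mathbb E|G^2-1|/6$, where $G$ is standard normal. This is Esseen's constant.

## 4. Residual-Based Empirical Process

We now condition on the design $x_1,\dots,x_n\in[0,1]^d$ and compare

$$R_n(g)=\frac1{\sqrt n}\sum_{i=1}^ng(x_i)e_i\qquad\text{with}\qquad R'_n(g)=\frac1{\sqrt n}\sum_{i=1}^ng(x_i)e_i',\qquad g\in\mathcal G.$$

The class $\mathcal G$ may depend on the design.

**Theorem 3.** *Let $k,q\ge1$ and $\theta\in(0,1)$, and suppose the following.*

*(i) Every dyadic cube of volume $v\ge n^{-1}\log^2n$ contains between $nv/\Lambda$ and $\Lambda nv$ design points.*

*(ii) Each of the arrays $(e_i)$ and $(e'_i)$ consists of independent centered variables whose $r$th absolute moments are at most $\Lambda_r$, for every $r$. The law of each variable dominates $\Lambda^{-1}$ times Lebesgue measure on some interval of length $\Lambda^{-1}$.*

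*(iii) For each $i$, the variables $e_i$ and $e_i'$ have the same variance, and their $r$th cumulants differ by at most $\Delta_r$, for $3\le r\le k+1$.*

*(iv) $\mathcal G$ is $s$-smooth at scale $b$ and of VC type, and $N\ge n^\theta$.*

*Then for all large $n$ there is a coupling with*

$$\big\|\,\|R_n-R_n'\|_{\mathcal G}\big\|_q\le C\Big\{\Big(\sum_{r=3}^{k+1}\Delta_rN^{-(r-2)/2}+N^{-k/2}\Big)\log^C(e/b)+n^\theta N^{-s/d}\Big\}.$$

Condition (i) holds with probability $1-O(n^{-A})$, for every $A$, if the design is sampled as in Theorem 1. The last part of (ii) is a Cramér condition, and it excludes lattice errors.

### 4.1. Example: Local Polynomial Regression

Let $y_i=m(x_i)+e_i$, and let $\widehat m$ be a local polynomial estimator [17] with a compactly supported kernel $\mathsf K\in C^s$. Write $\mathbf p$ for its vector of monomials and $\widehat H_w$ for its normalized Gram matrix. Given the design,

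$$\sqrt{nb^d}\,\big(\widehat m(w)-\mathbb E\widehat m(w)\big)=R_n(g_w),$$

where $g_w$ is the first coordinate of $b^{-d/2}\widehat H_w^{-1}(\mathbf p\mathsf K)((\cdot-w)/b)$. This identity is exact, so there is no linearization error. If $\sup_w\|\widehat H_w^{-1}\|\le\Lambda$ and $N\ge n^\theta$, condition (iv) holds. Under (i) and (ii), Theorem 3 with Gaussian $e_i'$ gives, up to logarithms:

- the rate $(nb^d)^{-1/2}$, if $s>d/2$;
- the rate $(nb^d)^{-1}$, if $s>d$ and $\mathbb Ee_i^3=0$ for all $i$.

With skewed errors, a feasible approximation can still beat the first rate. Let $\widehat\sigma_i$ and $\widehat\gamma_i$ be bounded estimates of the standard deviation $\sigma_i$ and skewness $\gamma_i$ of $e_i$. Draw bootstrap errors $\widehat\sigma_iw_i$, where the $w_i$ are standardized, have skewness $\widehat\gamma_i$, satisfy (ii), and have uniformly bounded exponential moments.

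Apply Theorem 3 with $k=2$ and $e_i'=\sigma_iw_i$, and apply Bernstein's inequality on a net to the process with errors $(\widehat\sigma_i-\sigma_i)w_i$. For $s>d$, this couples the bootstrap law with the law of $R_n$ at rate

$$\max_i|\widehat\sigma_i-\sigma_i|+N^{-1/2}\max_i|\widehat\gamma_i-\gamma_i|+N^{-1},$$

up to logarithms.

## 5. Multiresolution Spaces

Theorems 1 and 3 rest on one finite-dimensional result. Let $(x_i,e_i)$, $i\le n$, be independent elements of $\mathcal X\times\mathbb R$, and put $\mu=n^{-1}\sum_i\mathbb E[e_i^2\delta_{x_i}]$. The general empirical process corresponds to $e_i=1$. The residual-based process corresponds to deterministic $x_i$.

Let $V=W_0\oplus\dots\oplus W_J$ be an orthogonal sum of finite-dimensional spaces of bounded functions, on which $\|\cdot\|_\mu$ is a norm. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $V$. Assume that $\mathbb E[e_if(x_i)]=0$ for all $i$ and all $f\in V$.

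Let $K_j$ be the reproducing kernel of $W_j$, and put $K_{j,x}=K_j(x,\cdot)$ and $K_x=\sum_jK_{j,x}$. The process is represented by the vector

$$S=\epsilon\sum_i\xi_i,\qquad \xi_i=e_iK_{x_i},$$

since $\langle S,f\rangle=\epsilon\sum_ie_if(x_i)$. This vector is centered and has identity covariance. Let $Z$ be standard Gaussian in $V$, and let $\partial_{j,x}$ and $\partial_x$ denote differentiation along $K_{j,x}$ and $K_x$. Put $\eta=(D_J/n)^{1/2}$. We impose three conditions.

**(M)** $\mathbb E[e_i^2\mid x_i]\ge\Lambda^{-1}$, and $\mathbb E[|e_i|^r\mid x_i]\le\Lambda_r$ for all $r$.

**(K)** $|K_j(x,x')|\le\Lambda D_j$ and $\int|K_j(x,x')|\,\mu(dx')\le\Lambda$ for all $j,x,x'$.

**(S)** $\eta\le n^{-\delta}$ for a fixed $\delta>0$. Moreover, for all integers $B,L\ge1$, the indices can be split into $L$ blocks $I$ with the following property. If the $G_i$ are independent standard Gaussians in $V$, the density $\psi_I$ of $\sum_{i\in I}(\xi_i+n^{-B}G_i)$ satisfies $\sup_x\|\partial_x\psi_I\|_{L^1}\le\Lambda_{B,L}\,\eta$.

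Condition (S) says that adding a fraction of one observation barely changes the law of the sum.

For a finite signed measure $\lambda$ on $\mathcal X^r$, let $\|\lambda\|$ be the least $C$ such that every one-dimensional marginal of $|\lambda|$ is at most $C\mu$. The average joint cumulant of $e_if_1(x_i),\dots,e_if_r(x_i)$ equals $\int f_1\otimes\dots\otimes f_r\,d\kappa_r$, where

$$\kappa_r=\frac1n\sum_i\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\bigotimes_{E\in\mathcal P}\mathbb E\big[e_i^{|E|}\delta_{x_i}^{\otimes E}\big]$$

and $\mathcal P$ ranges over the partitions of $\{1,\dots,r\}$. Condition (M) gives $\|\kappa_r\|\le C$ and $\mu(\mathcal X)\le C$.

**Theorem 4.** *Assume (M) and (K). There are centered random vectors $Q_1=Z,Q_2,\dots$ in $V$ such that $Q_m$ is a polynomial of degree at most $m$ in $Z$. With $Q_m(f)=\langle Q_m,f\rangle$, the following hold.*

*(a) For $f\in W_j$, the polynomial $Q_m(f)$ is determined by $\mu$, the spaces $W_0,\dots,W_j$ and the measures $\kappa_3,\dots,\kappa_{m+1}$. It involves only the components of $Z$ in these spaces, and*

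$$\|Q_m(f)\|_2\le C(1+j)^CD_j^{(m-1)/2}\|f\|_\mu.$$

*(b) Suppose a second array satisfies (M) with the same $\mu$ and $W_j$. Then $Q_m(f)-Q_m'(f)$ obeys the bound in (a) with the extra factor $\max_{3\le r\le m+1}\|\kappa_r-\kappa_r'\|$.*

*(c) Assume also (S), and let $A,q\ge1$. For every sufficiently large fixed $p$ there is a coupling with*

$$\Big\|\,\Big|S-\sum_{m=1}^{p+1}\epsilon^{m-1}Q_m\Big|\,\Big\|_q\le Cn^{-A}.$$

The proof follows the path $tS+\sqrt{1-t^2}\,Z$. The law of this path evolves by differential operators of order three and higher. We lower their order to one by repeated integration by parts, always keeping a derivative at the finest level present. The result is a triangular polynomial velocity field, and the $Q_m$ are the coefficients of its flow. Each order of the expansion gains a factor $\eta$, while the dimension costs a fixed power of $n$ that does not grow with $p$.

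## 6. Lower Bounds

**Theorem 5.** *(a) Let $\mathbb P_X$ be uniform on $[0,1]^d$ and let $s>0$. There is a fixed class $\mathcal H$, $s$-smooth at scale $1$ and of VC type, such that*

$$\mathbb E\|X_n-Y_n\|_{\mathcal H}\ge c_m\,n^{-s/d}$$

*for every polynomial process $Y_n$ of degree $m$ and every coupling. For the unit ball of $C^s$, the lower bound is $c_m\,n^{1/2-s/d}$.*

*(b) Let $(e_i)$ and $(e_i')$ be centered i.i.d. sequences with fixed laws having all moments. Suppose their cumulants agree up to order $k+1$ and differ at order $k+2$. Let $g$ satisfy*

$$\|g\|_\infty\le\Lambda b^{-d/2},\qquad \frac1n\sum_ig(x_i)^2\le\Lambda,\qquad \Big|\frac1n\sum_ig(x_i)^{k+2}\Big|\ge \Lambda^{-1}b^{-kd/2}.$$

*Then, for large $N$, every coupling has $\mathbb E|R_n(g)-R_n'(g)|\ge cN^{-k/2}$.*

Part (a) shows that the exponent $s_*/d$ in Theorem 1 is optimal in both cases. With $s=1$, it also shows that the exponent $1/d$ of [6] cannot be improved, even by a polynomial target. Part (b) shows that the exponent $k/2$ in Theorem 3 is optimal.

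## Appendix A. Proof of Theorem 4

For $y\in V$, let $y_j$ be its component in $W_j$, so that $y_j(x)=\langle y,K_{j,x}\rangle$. We have

$$\partial_{j,x}\,y_{j'}(x')=\mathbb 1\{j=j'\}K_j(x,x'),\qquad \partial_{j,x}=\int K_j(x,x')\,\partial_{x'}\,\mu(dx').\tag{3}$$

By (K), $\dim W_j\le CD_j$, and $\|f\|_\infty\le C\sqrt{D_j}\,|f|$ for $f\in W_j$.

We use two operations on signed measures. In each, at least one coordinate is left free.

- *Contraction.* Multiply $\lambda$ by $K_j(u,u')$, where $u$ and $u'$ are two of its coordinates, and integrate them out. The result has norm at most $\Lambda D_j\|\lambda\|$.
- *Joining.* Multiply $\lambda\otimes\lambda'$ by $K_j(u,u')$, with one coordinate from each factor, and integrate these out. The result has norm at most $\Lambda\|\lambda\|\|\lambda'\|$.

The first bound uses the supremum bound in (K). For the second, consider a marginal at a coordinate of $\lambda$, and note that $\int|K_j(u,u')|\,d|\lambda'|\le\Lambda\|\lambda'\|$ for every $u$. The coordinates of $\lambda'$ are symmetric.

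Fix integers $p,B\ge1$. With $Z$ independent of the data, put

$$Y_t=tS+\sqrt{1-t^2}\,Z,\qquad Y_t^{(i)}=Y_t-t\epsilon\xi_i,\qquad 0\le t\le t_*=\sqrt{1-n^{-2B}}.$$

A *test function* is a smooth function on $V$ that grows at most polynomially, together with all its derivatives. Constants may now depend on $p$ and $B$, but the displayed numerical powers of $n$ do not. Condition (S) is assumed whenever we bound a remainder. It is not used in defining the polynomials or in proving (a) and (b).

### A.1. Two Lemmas

**Lemma 1.** *For $f\in V$ and a test function $H$,*

$$\mathbb E[\langle S,f\rangle H(Y_t)]=t\,\mathbb E\,\partial_fH(Y_t)+\sum_{r=3}^{p+2}\frac{t^{r-1}\epsilon^{r-2}}{(r-1)!}\int f(u_1)\,\mathbb E\,\partial_{u_2}\cdots\partial_{u_r}H(Y_t)\,\kappa_r(du)+R(f,H).$$

*Here $R(f,H)$ is a sum of $O(1)$ integrals over $\vartheta\in[0,1]$, with bounded weights, of expressions*

$$\epsilon^{p+3}\sum_{i=1}^n\mathbb E\Big[e_i^0\cdots e_i^{p+2}\,f(x_i^0)\,\partial_{x_i^1}\cdots\partial_{x_i^{p+2}}H\big(Y_t^{(i)}+\vartheta t\epsilon\xi_i\big)\Big].\tag{4}$$

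*Each pair $(x_i^l,e_i^l)$ is either $(x_i,e_i)$ or one of several independent copies of it.*

*Proof.* Fix $i$, and let $\operatorname{cum}_r$ be the $r$th cumulant form of $\xi_i$. For a polynomial $\varphi$ of degree at most $p+1$, the recursion between moments and cumulants reads

$$\mathbb E[\langle\xi_i,f\rangle\varphi(\xi_i)]=\sum_{r=2}^{p+2}\frac1{(r-1)!}\,\mathbb E\big[\operatorname{cum}_r(f,\nabla,\dots,\nabla)\varphi(\xi_i)\big].$$

Now take $\varphi(z)=\mathbb EH(Y_t^{(i)}+t\epsilon z)$. The difference between the two sides does not change if we subtract from $\varphi$ its Taylor polynomial of degree $p+1$ at zero. Write the resulting remainder, and each of its derivatives, in integral form. Write the cumulants as combinations of products of moments. Multiplying by $\epsilon$ and summing over $i$ gives the claim. ∎

Let $F$ be a test function with $|F|\le1$. We say that $H$ has *type $(\alpha,\beta)$* if

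$$H(y)=\prod_{l=1}^\alpha\epsilon\,y_{j_l}(u_l)\cdot\Big(\prod_{l=\alpha+1}^{\alpha+\beta}\epsilon\,\partial_{j_l,u_l}\Big)F(y).$$

**Lemma 2.** *Let $T$ be $Y_t$ or $Y_t^{(i)}$, and let $z=\epsilon\zeta K_x$ with $\zeta\in\mathbb R$. If $H$ has type $(\alpha,\beta)$, then for any points $x^1,\dots,x^r$,*

$$\big|\mathbb E\,(\epsilon\partial_{x^1})\cdots(\epsilon\partial_{x^r})H(T+z)\big|\le Cn(1+J)^r(1+|\zeta|)^\alpha\eta^{\alpha+\beta+r}.$$

*Proof.* By (3), applying $\epsilon\partial_{j,x}$ to $H$ gives one function of type $(\alpha,\beta+1)$, and functions of type $(\alpha-1,\beta)$ with coefficients $O(\epsilon^2D_J)=O(\eta^2)$. Since $\partial_x=\sum_j\partial_{j,x}$, it suffices to treat $r=0$.

Let $\psi$ be the density of $T$. Let $\mathsf D^\beta$ denote any product of $\beta$ operators $\epsilon\partial_{j,u}$, and let $\pi_\alpha$ denote any product of $\alpha$ factors $\epsilon y_j(u)$. Move the derivatives off $F$ by integration by parts. Leibniz's rule and the preceding observation reduce the claim to

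$$\int|\pi_\alpha(y+z)|\,|\mathsf D^\beta\psi(y)|\,dy\le Cn(1+|\zeta|)^\alpha\eta^{\alpha+\beta}\tag{5}$$

for all $\alpha$ and $\beta$.

We first show that $\|\mathsf D^\beta\psi\|_{L^1}\le C\eta^\beta$. If $t\le1/2$, this follows from the Gaussian component of $T$, because $\epsilon|K_{j,u}|\le C\eta$. If $t>1/2$, use (S) with $L=\beta+1$, and keep $\beta$ blocks that do not contain $i$. Since $1-t^2\ge n^{-2B}$, the law of $T$ has the $\beta$ laws of $t\epsilon\sum_{l\in I}(\xi_l+n^{-B}G_l)$ as convolution factors. Put one derivative on each factor. By (3), (K) and (S), each costs at most $C\eta$.

Next, Rosenthal's inequality gives, for each fixed $q$,

$$\|T_j(u)\|_q\le C\sqrt{D_J}.\tag{6}$$

Indeed, the variance is at most $\Lambda D_J$, and the $l$th summand is at most $\Lambda\epsilon D_J|e_l|\le\Lambda\sqrt{D_J}\,|e_l|$ in absolute value. Also $\epsilon|z_j(u)|\le C|\zeta|\eta^2$. Hence $\|\pi_\alpha(T+z)\|_{2q}\le C(1+|\zeta|)^\alpha\eta^\alpha$.

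Finally, differentiate only the Gaussian component of $T$, whose variance is at least $n^{-2B}$. The Cauchy–Schwarz inequality gives

$$\int|\pi_\alpha(y+z)|^q|\mathsf D^\beta\psi(y)|\,dy\le C(\eta n^B)^\beta\,\|\pi_\alpha(T+z)\|_{2q}^q.$$

By Hölder's inequality, the left side of (5) is at most $C\eta^\beta n^{B\beta/q}\|\pi_\alpha(T+z)\|_{2q}$. Taking $q\ge B\beta+1$ proves (5). ∎

### A.2. The Velocity Field

A *monomial* is an operator

$$\mathcal MF(y)=c(t)\int\prod_{l=1}^\alpha y_{j_l}(u_l)\,\Big(\prod_{l=\alpha+1}^{\alpha+\beta}\partial_{j_l,u_l}\Big)F(y)\,\lambda(du),\qquad\beta\ge1,$$

where $c$ is a polynomial with bounded degree and coefficients. We call the first $\alpha$ coordinates value slots and the others derivative slots. The *level* $j$ of $\mathcal M$ is the largest level of a derivative slot. We say that $\mathcal M$ has *order* $\omega$ if all its slots have level at most $j$ and, for some integer $\gamma\ge0$,

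$$\|\lambda\|\le CD_j^\gamma,\qquad\omega=\alpha+\beta+2\gamma-2.$$

**Lemma 3.** *There are first-order operators $\mathcal L_{\omega,t}$, $\omega\ge1$, such that every test function with $|F|\le1$ satisfies*

$$\Big|\frac d{dt}\mathbb EF(Y_t)-\sum_{\omega=1}^p\epsilon^\omega\,\mathbb E\,\mathcal L_{\omega,t}F(Y_t)\Big|\le Cn^4\eta^p.$$

*The operator $\mathcal L_{\omega,t}$ is a sum of monomials of order $\omega$ with $\beta=1$, at most $C(1+j)^C$ of which have level $j$. Those of level $j$ are determined by $\mu$, $W_0,\dots,W_j$ and $\kappa_3,\dots,\kappa_{\omega+2}$, and each is multilinear in the $\kappa_r$.*

*Proof.* The derivative of $Y_t$ is $S-t(1-t^2)^{-1/2}Z$. Apply Lemma 1 with $H=\partial_fF$, and sum over $f$ in an orthonormal basis of $V$. Gaussian integration by parts cancels the second-order term, and we obtain

$$\frac d{dt}\mathbb EF(Y_t)=\sum_{r=3}^{p+2}\frac{t^{r-1}\epsilon^{r-2}}{(r-1)!}\int\mathbb E\,\partial_{u_1}\cdots\partial_{u_r}F(Y_t)\,\kappa_r(du)+O(n^3\eta^p).\tag{7}$$

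The remainder is bounded by Lemma 2, applied conditionally on the pairs in (4). After expanding $\partial_u=\sum_j\partial_{j,u}$, the $r$th term is $\epsilon^{r-2}$ times a sum of monomials of order $r-2$.

Lemma 1 and Gaussian integration by parts also give

$$\mathbb E\,\partial_fH(Y_t)=\mathbb E[\langle Y_t,f\rangle H(Y_t)]-\sum_{r=3}^{p+2}\frac{t^r\epsilon^{r-2}}{(r-1)!}\int f(v_1)\,\mathbb E\,\partial_{v_2}\cdots\partial_{v_r}H(Y_t)\,\kappa_r(dv)-tR(f,H).\tag{8}$$

*The reduction step.* Take a monomial of order $\omega\le p$ with $\beta\ge2$. Select its first derivative slot of lowest level, say $(j',u')$. Let $\pi$ be the product of the value factors, and let $F'$ be $F$ with the other $\beta-1$ derivatives applied. The integrand is

$$\pi\,\partial_{j',u'}F'=\partial_{j',u'}(\pi F')-(\partial_{j',u'}\pi)F'.$$

Apply (8) to the first term, with $f=K_{j',u'}$ and $H=\pi F'$. Apart from the remainder, three kinds of monomial result.

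1. The selected slot becomes a value slot. The measure and the order are unchanged, and $\beta$ drops by one.
2. The selected derivative falls on a value factor. This is a contraction. Both $\alpha$ and $\beta$ drop by one, $\gamma$ rises by one, and the order is unchanged.
3. The measure $\kappa_r$ is joined at the selected slot, with a factor $\epsilon^{r-2}$. Each of the $r-1$ new derivatives either falls on $F$, at any level, or is contracted with a value slot. The order rises by $r-2$.

In each case a derivative slot of the highest level survives. So the level never decreases, and all slots and contractions have level at most the new level. The results are therefore monomials of the stated orders, and the power of $\epsilon$ always equals the order.

Repeat this step, and discard any monomial whose order exceeds $p$. Each step either raises the order, or keeps it and lowers $\beta$. Since $\beta\le\omega+2$, the procedure ends after a bounded number of steps. Let $\mathcal L_{\omega,t}$ be the sum of the final monomials of order $\omega$. A final monomial of level $j$ arises from boundedly many choices of levels, all at most $j$. This gives the count and the stated dependence. In particular, the monomials of level $j$ do not depend on $p\ge\omega$ or on $J\ge j$.

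*The errors.* Recall that $\sqrt{D_J}=\eta/\epsilon$. By Lemma 2, a discarded monomial of order $\omega>p$ contributes at most

$$C\epsilon^\omega D_J^\gamma\,n\,(\eta/\epsilon)^{\alpha+\beta}=Cn^2\eta^{\omega+2}.$$

For the remainder in (8), use $|f|\le\Lambda D_J$ pointwise in (4), and apply Lemma 2 with $r=p+2$. The contribution is at most

$$C\epsilon^\omega D_J^\gamma\cdot\epsilon nD_J\cdot n(1+J)^{p+2}\eta^{p+2}(\eta/\epsilon)^{\alpha+\beta-1}\le Cn^3(1+J)^{p+2}\eta^p.$$

There are at most $C(1+J)^C$ contributions of either kind, and $J\le\log_2n$. ∎

### A.3. The Polynomials

For $f\in V$, define $U^f_{0,t}(y)=\langle y,f\rangle$ and

$$U^f_{\omega,t}=\sum_{\omega'=1}^\omega\int_t^1\mathcal L_{\omega',t'}\,U^f_{\omega-\omega',t'}\,dt',\qquad\omega\ge1.\tag{9}$$

Let $f\in W_j$ and $\omega\ge1$. We claim that $U^f_{\omega,t}(y)$ is a sum of at most $C(1+j)^C$ terms

$$c(t)\int f(u_0)\prod_{l=1}^\alpha y_{j_l}(u_l)\,\lambda(du),\qquad j_l\le j,\quad\|\lambda\|\le CD_j^\gamma,\quad\omega=\alpha+2\gamma-1,\tag{10}$$

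with $\gamma\ge0$ and $c(1)=0$. Applied to $\langle y,f\rangle$, only monomials of level $j$ give a nonzero result, and that result has the form (10). Applied to a term (10), a monomial with $\beta=1$ acts only on value factors of its own level. It joins the two measures, so the exponents $\gamma$ add and the orders add. The claim follows by induction.

Define

$$Q_m(f)=U^f_{m-1,0}(Z)-\mathbb E\,U^f_{m-1,0}(Z).$$

Its degree is at most $m$, and it has the dependence stated in (a). At order one, only steps 1 and 2 of the reduction occur. Counting the triples of levels with maximum $j$, and using $\int_0^1t^2/2\,dt=1/6$, gives formula (2).

We now prove the bound in (a). Terms with $\alpha=0$ disappear on centering. For the others, the Cauchy–Schwarz inequality bounds the derivative of (10) along $g\in V$ by

$$C\|\lambda\|\,\|f\|_\mu\|g\|_\mu\max_{l\le j}\|y_l\|_\infty^{\alpha-1}.$$

The reproducing property, Hölder's inequality and (K) give $\|y_l\|_\infty\le\Lambda D_l^{1/q}\|y_l\|_{L^q(\mu)}$. Take $q$ equal to $l$ plus a large constant. Every fixed moment norm of $\|Z_l\|_\infty$ is then at most $C\sqrt{(1+l)D_l}$. Since $\gamma+(\alpha-1)/2=\omega/2$, the Poincaré inequality proves (a).

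Each term is multilinear in the $\kappa_r$, and the bound on $\|\lambda\|$ is proportional to the product of their norms. Replacing these measures one at a time proves (b).

### A.4. The Coupling

Define $\Psi_t:V\to V$ by $\langle\Psi_t,f\rangle=\sum_{\omega=0}^p\epsilon^\omega U^f_{\omega,t}$, and put $\mathcal L_t=\sum_{\omega=1}^p\epsilon^\omega\mathcal L_{\omega,t}$.

For a unit vector $f\in W_j$, (6) shows that $\epsilon^\omega$ times a term (10), evaluated at $Y_t$, has $L^q$ norm at most $CD_J\eta^\omega\sup|c|$. There are at most $Cn$ basis vectors. So the part of $\Psi_t(Y_t)$ of order $\omega\ge1$ has norm at most $Cn^3\eta^\omega(1-t)$ in $L^q$.

By (9), all terms of order at most $p$ cancel in $\partial_t\Psi_t+\mathcal L_t\Psi_t$. The remaining terms have the form (10), with order greater than $p$, except that $c(1)$ need not vanish. Hence

$$\mathbb E\big|(\partial_t\Psi_t+\mathcal L_t\Psi_t)(Y_t)\big|\le Cn^3\eta^p.$$

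Let $\varphi$ be smooth with bounded derivatives, $|\varphi|\le1$ and $|\nabla\varphi|\le1$. Since $\mathcal L_t$ has first order, $\mathcal L_t(\varphi\circ\Psi_t)=\langle\nabla\varphi(\Psi_t),\mathcal L_t\Psi_t\rangle$. Lemma 3 with $F=\varphi\circ\Psi_t$ therefore gives

$$\Big|\frac d{dt}\mathbb E\,\varphi(\Psi_t(Y_t))\Big|\le Cn^4\eta^p.$$

At one endpoint $Y_0=Z$, and at the other $\mathbb E|\Psi_{t_*}(Y_{t_*})-S|\le Cn^{3-B}$. By mollification and Kantorovich duality, there is a coupling in which $E=S-\Psi_0(Z)$ satisfies

$$\mathbb E\min\{1,|E|\}\le Cn^4(\eta^p+n^{-B}).$$

The gluing lemma extends it to a coupling of the data with $Z$. Since $\|\,|E|\,\|_{2q}\le Cn^3$, the Cauchy–Schwarz inequality gives

$$\|\,|E|\,\|_q\le Cn^3\big\{n^4(n^{-\delta p}+n^{-B})\big\}^{1/(2q)}.$$

This is at most $Cn^{-A}$ when $p$ and $B$ are large. Finally, $\mathbb ES=0$ implies $|\mathbb E\Psi_0(Z)|\le\mathbb E|E|$, so centering at most doubles the bound. This proves (c). ∎

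## Appendix B. Verification of the Conditions

For Theorem 1, take $e_i=1$, $\mu=\mathbb P_X$, and the spaces $W_j$ of Section 3. For Theorem 3, take $\bar s\ge s$, $W_0=\mathcal S_0$ and $W_j=\mathcal S_j\ominus\mathcal S_{j-1}$ in $L^2(\mu)$. Condition (M) holds in both cases; in the second, the variances are bounded below by assumption (ii). Given $\delta\in(0,1/2)$, let $J$ be the largest integer with $D_J\le n^{1-2\delta}$, and assume $n$ is large.

By equivalence of norms on polynomials, there is an integer $J_0=J_0(d,\bar s)$ with the following property. On any dyadic cube, a polynomial $g$ of coordinate degree at most $\bar s$ satisfies $|g|\ge\frac12\sup|g|$ throughout some dyadic subcube $J_0$ levels finer. In both settings, dyadic cubes of level at most $J+J_0$ have $\mu$-measure comparable to their volume.

**Lemma 4.** *Condition (K) holds. For $\mu=\mathbb P_X$ it holds at all levels.*

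*Proof.* Let $(B_a)$ be the tensor Lagrange basis of $\mathcal S_j$, and let $\Gamma_{aa'}=D_j\int B_aB_{a'}\,d\mu$. By the preceding paragraph, the spectrum of $\Gamma$ lies in a fixed interval $[c,C]$. Its entries vanish when the corresponding nodes are more than $2^{-j}$ apart in the maximum norm. The series $\Gamma^{-1}=C^{-1}\sum_{l\ge0}(I-\Gamma/C)^l$ then shows that the entries of $\Gamma^{-1}$ decay exponentially.

Thus the kernel of $P_j$ is at most $CD_j\exp(-c2^j|x-x'|)$ in absolute value. Each $K_j$ with $j\ge1$ is a difference of two such kernels, and $K_0$ is bounded. ∎

**Lemma 5.** *Condition (S) holds in the setting of Theorem 1.*

*Proof.* Let $\psi_m$ be the density of $\sum_{i\le m}(K_{x_i}+n^{-B}G_i)$, and put $\tau_m(v)=\|\partial_v\psi_m\|_{L^1}$. This is a seminorm in $v$, and it is nonincreasing in $m$. Fix $c_0>0$ and let $m\ge c_0n$.

*Step 1. If $x$ and $x'$ lie in one closed cube $\mathcal C$ of level $J$, then $\tau_m(K_x-K_{x'})\le C\eta$.*

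Rescale $\mathcal C$ to the unit cube, with coordinate $u$. Let $\mathbf m(u)\in\mathbb R^M$ list the nonconstant monomials of coordinate degree at most $\bar s$. On $\mathcal C$ we have $K_x=v_0+\mathsf A\mathbf m(u)$, for a fixed vector $v_0$ and a linear map $\mathsf A$.

The first partial derivatives of $\mathbf m$, taken at interior points, span $\mathbb R^M$. So the map $(u_1,\dots,u_M)\mapsto\sum_l\mathbf m(u_l)$ is a submersion at some point. Rescaled observations in $\mathcal C$ have density at least $\Lambda^{-2}$. Hence the law of the sum of $M$ of their monomial vectors dominates $c\phi$, where $\phi$ is a fixed smooth, compactly supported density with finite Fisher information.

Condition on which observations fall in $\mathcal C$, and divide those observations into groups of $M$. Independently, each group's sum is drawn from $\phi$ with probability $c$, and from a residual law otherwise. Except with probability $Ce^{-c/\eta^2}$, the number $M'$ of groups drawn from $\phi$ is at least $c/\eta^2$.

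On this event, integrate by parts along $\mathbf m(u)-\mathbf m(u')$ in each such group, and average over the groups. The weight is an average of $M'$ independent centered scores, so its $L^1$ norm is at most $C/\sqrt{M'}\le C\eta$. On the exceptional event, the Gaussian noise gives the bound $Cn^{B+1}$. Mixing the two cases proves Step 1.

*Step 2. For all $x$ and $x'$, $\|\psi_m(\cdot-K_x)-\psi_m(\cdot-K_{x'})\|_{L^1}\le C\eta$.*

Add an observation $x_{m+1}$, and let $\mathcal C$ be a level-$J$ cube containing $x$. By exchangeability, conditioning on $x_{m+1}\in\mathcal C$ changes the law of the sum in the same way as weighting by

$$\frac{\#\{i\le m+1:x_i\in\mathcal C\}}{(m+1)\,\mathbb P_X(\mathcal C)}.$$

This weight has mean one and standard deviation at most $C\eta$. So $\mathbb E[\psi_m(\cdot-K_{x_{m+1}})\mid x_{m+1}\in\mathcal C]$ is within $C\eta$ of $\mathbb E\,\psi_m(\cdot-K_{x_{m+1}})$ in $L^1$. By Step 1 it is also within $C\eta$ of $\psi_m(\cdot-K_x)$. The unconditional expectation does not depend on $x$, which proves Step 2.

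*Step 3. From neighbouring points to distant points.*

Let $v=K_x-K_{x'}$. Since $\psi_{2m}=\psi_m*\psi_m$, we have $\|\partial_v^2\psi_{2m}\|_{L^1}\le\tau_m(v)^2$. Taylor's formula and Step 2 give

$$\tau_{2m}(v)\le C\eta+\tfrac12\tau_m(v)^2.\tag{11}$$

Suppose $\tau_m(K_x-K_{x'})\le C\eta$ whenever $|x-x'|_\infty\le\ell$. Step 1 gives this for $\ell=2^{-J}$, because such a segment is covered by at most $d+1$ closed cubes. The continuity of the splines is used here.

For points at distance at most $\ell\lfloor\eta^{-1/2}\rfloor$, the triangle inequality gives $\tau_m\le C\eta^{1/2}$. Then (11) gives $\tau_{2m}\le C'\eta$. After $L_0=\lceil4/\delta\rceil$ rounds, the bound holds for all pairs of points, with sample size $2^{L_0}m$.

Take $c_0=2^{-L_0-1}/L$ and blocks of size at least $\lfloor n/L\rfloor$. Since the functions in $V$ have mean zero, $K_x=\int(K_x-K_{x'})\,\mathbb P_X(dx')$. Condition (S) follows. ∎

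**Lemma 6.** *Condition (S) holds in the setting of Theorem 3.*

*Proof.* Distribute the design points in each cube of level $J+J_0$ evenly among the $L$ blocks. By assumption (ii), each $e_i$ is drawn with probability $c$ from a translate of a fixed smooth density $\phi$ with finite Fisher information. Call the index $i$ *active* in that case.

Fix a block $I$, a point $x$, and a level-$J$ cube $\mathcal C$ containing $x$. Except with probability $Ce^{-c/\eta^2}$, each of the $2^{J_0d}$ subcubes of $\mathcal C$ contains at least $c/\eta^2$ active indices from $I$. By the choice of $J_0$, we then have

$$f(x)^2\le C\eta^2\sum_{i\in I\text{ active}}f(x_i)^2,\qquad f\in V.$$

By duality, $K_x=\sum_{i\in I\text{ active}}w_iK_{x_i}$ with $\sum_iw_i^2\le C\eta^2$. Integrating by parts in the active errors gives a weight of $L^1$ norm at most $C\eta$. The exceptional event is handled as in Lemma 5. ∎

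## Appendix C. Proofs of Theorems 1–3

Take $\delta=\theta/(4+4s)$, and choose $J$ as in Appendix B. For large $n$ we have $2^Jb\ge1$. Let $\Pi_j$ be the projection onto $W_j$, and put

$$a_j=\min\{1,(2^jb)^{-s}\},\qquad a_j^*=\min\{1,(2^jb)^{-s_*}\},\qquad\ell_j=j+\log(e/b).$$

In Theorem 3 we set $s_*=s$ and write $\mathcal H$ for $\mathcal G$. Note that $a_J^*\le Cn^{\theta/2}N^{-s_*/d}$. We may assume $q\ge2$.

When $2^jb\ge1$, the Lagrange interpolant of $h\in\mathcal H$ in $\mathcal S_j$ has uniform error at most $Cb^{-d/2}a_j$. This error vanishes outside a cube of side $Cb$. Also $\|h\|_\mu\le C$, and the $P_j$ are uniformly bounded in the supremum norm by the proof of Lemma 4. Hence

$$\|\Pi_jh\|_\mu+\|h-P_jh\|_\mu\le Ca_j,\qquad\|h-P_jh\|_\infty\le Cb^{-d/2}a_j.\tag{12}$$

**The polynomial terms.** We claim that

$$\Big\|\sup_{h\in\mathcal H}|Q_m(\Pi_jh)|\Big\|_q\le C\ell_j^CD_j^{(m-1)/2}a_j^*.\tag{13}$$

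Theorem 4(a), hypercontractivity and $\dim W_j\le CD_j$ give

$$\|\,|\Pi_jQ_m|\,\|_q\le C(1+j)^CD_j^{m/2}.\tag{14}$$

Together with (12), this proves (13) in case (ii). In case (i), take a net of $\mathcal H$ with radius $a_jD_j^{-1/2}$ and at most $e^{C\ell_j}$ points. Bound the maximum over the net by hypercontractivity with exponent $q+\ell_j$. Bound the error of passing to the net by (14). This proves (13). By Theorem 4(b), the same argument applies to $Q_m-Q_m'$, with the corresponding extra factor.

Since $D_j/n=(2^jb)^d/N$, for every $\omega\ge1$ we have

$$\sum_{j\le J}\ell_j^C(D_j/n)^{\omega/2}a_j^*\le C\big\{N^{-\omega/2}\log^C(e/b)+N^{-s_*/d}\log^Cn\big\}.\tag{15}$$

Indeed, if $s_*>\omega d/2$, the terms decay geometrically on both sides of $2^jb=1$. Otherwise, use $(D_j/n)^{\omega/2}\le(D_j/n)^{s_*/d}$.

**The projection error.** For $M_n\in\{X_n,R_n,R_n'\}$, we claim that

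$$\Big\|\sup_{h\in\mathcal H}|M_n(h-P_Jh)|\Big\|_q\le Cn^{\theta/2}a_J^*.\tag{16}$$

In case (i), Rosenthal's inequality and (12) give $\|M_n(h-P_Jh)\|_{q'}\le Ca_J$ for each $h$ and each fixed $q'$. A net of radius $a_J/n$ has at most $n^C$ points, where $C$ does not depend on $q'$. Take $q'$ large and use a union bound. For the error of passing to the net, use $|M_n(f)|\le2\|f\|_\infty\epsilon\sum_i|e_i|$.

Case (ii) concerns only $X_n$. There we write $h-P_Jh=\sum_{j>J}\Pi_jh$, which converges uniformly by (12). The vectors $K_{j,x_i}$ are independent and centered, with norm at most $C\sqrt{D_j}$. So $|\epsilon\sum_iK_{j,x_i}|$ has $L^q$ norm at most $C\sqrt{D_j}$. Summing $a_j\sqrt{D_j}=a_j^*$ over $j>J$ proves (16).

**Proof of Theorem 1.** Here $\mu$, $W_j$ and $\kappa_r$ do not depend on $n$. So Theorem 4(a) defines $Q_m$ consistently on all levels, and we let it vanish on constants. If $m\le k$, then $s_*>(m-1)d/2$, and (13) is summable in $j$. This gives the uniform convergence, together with the tail bound

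$$\Big\|\sup_{h\in\mathcal H}\epsilon^{m-1}|Q_m(h-P_Jh)|\Big\|_q\le Ca_J^*\log^Cn.\tag{17}$$

Use the coupling of Theorem 4(c) with $A=k$ and $p\ge k$. Complete $Z$ by independent Gaussian coordinates above level $J$. The error in Theorem 1 is the sum of four parts:

- the coupling error on $V$, which is $O(n^{-k})$;
- the terms $\epsilon^{m-1}Q_m(P_Jh)$ with $k<m\le p+1$, which are bounded by (13) and by (15) with $\omega=k$;
- the projection error (16);
- the tails (17).

Adding these bounds proves the theorem. ∎

**Proof of Theorem 3.** The two arrays have the same $\mu$, and hence the same spaces $W_j$. Since $\kappa_r=n^{-1}\sum_i\operatorname{cum}_r(e_i)\,\delta_{x_i}^{\otimes r}$, we have $\|\kappa_r-\kappa_r'\|\le C\min\{1,\Delta_r\}$. Apply Theorem 4(c) to both arrays, with $A=k$ and a common $p\ge k$, and glue the two couplings along $Z$.

The linear terms cancel. For $2\le m\le k$, bound $\epsilon^{m-1}(Q_m-Q_m')$ by (13) and by (15) with $\omega=m-1$. This bound carries the factor $\max_{3\le r\le m+1}\min\{1,\Delta_r\}$, and $N^{-(m-1)/2}\le N^{-(r-2)/2}$ for such $r$. The terms with $m>k$ and the projection errors are bounded as in Theorem 1. ∎

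**Proof of Theorem 2.** Let $\mathbb B$ be the space of uniformly continuous functions on the totally bounded set $(\mathcal H,\|\cdot\|_\infty)$, with norm $\|\cdot\|_{\mathcal H}$. It is separable. By (13), $Z$ and $Q_2$ are integrable random elements of $\mathbb B$. Write $\mathcal W$ for the Kantorovich distance on $\mathbb B$. Theorem 1 with $k=2$ and small $\theta$ gives

$$\mathcal W(X_n,Z+\epsilon Q_2)=o(\epsilon).\tag{18}$$

In the dual formula for $\mathcal W$, it suffices to use the functions $\varphi$ in the statement. To see this, compose a $1$-Lipschitz function on $\mathbb B$ with the interpolation operator given by a partition of unity on a fine net, and then mollify. These interpolation operators are contractions that converge strongly to the identity.

For an integrable random element $w$ of $\mathbb B$, defined jointly with $Z$, put

$$\Gamma_\epsilon(w)=\epsilon^{-1}\mathcal W(Z+\epsilon w,Z),\qquad\Gamma_0(w)=\sup_\varphi\mathbb E[\varphi'(Z)w].$$

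Both are $1$-Lipschitz in $w$ for the norm $\mathbb E\|w\|_{\mathcal H}$.

Suppose first that $w$ is a smooth, compactly supported vector field on $W_0\oplus\dots\oplus W_j$, evaluated at the corresponding part of $Z$. By a change of variables, adding $\epsilon w$ multiplies the Gaussian law by

$$1+\epsilon\big(\langle y,w\rangle-\operatorname{div}w\big)+O(\epsilon^2),$$

with a uniform remainder. Normalize $\varphi(0)=0$, so that $\mathbb E|\varphi(Z)|\le\mathbb E\|Z\|_{\mathcal H}$. Gaussian integration by parts gives

$$\mathbb E\varphi(Z+\epsilon w)-\mathbb E\varphi(Z)=\epsilon\,\mathbb E[\varphi'(Z)w]+O(\epsilon^2),$$

uniformly in $\varphi$. Thus $\Gamma_\epsilon(w)\to\Gamma_0(w)$.

By triangularity and (13), $Q_2$ is a limit of such fields in the norm $\mathbb E\|\cdot\|_{\mathcal H}$. So $\Gamma_\epsilon(Q_2)\to\Gamma_0(Q_2)$, and (18) gives

$$\sqrt n\,\mathcal W_n\to\Gamma_0(Q_2)\le\mathbb E\|Q_2\|_{\mathcal H}<\infty.$$

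It remains to identify the limit. For fixed $\varphi$, (18) shows that $\sqrt n\,\{\mathbb E\varphi(X_n)-\mathbb E\varphi(Z)\}\to\mathbb E[\varphi'(Z)Q_2]$. Lindeberg's replacement argument, expanded to fourth order, shows that the same sequence converges to one sixth of the sum in the statement. ∎

## Appendix D. Proof of Theorem 5

**Part (a).** Fix a nonzero smooth function $\chi\ge0$ supported in $(0,1)^d$. At level $l$, let $\chi_a=2^{-ls}\chi(2^l\cdot-a)$, where $a$ ranges over the $M=2^{ld}$ dyadic cubes. The sums $\sum_a\pm\chi_a$ are uniformly bounded in $C^s$.

Let $\mathcal H$ contain, for every $l$, the $M$ sums whose signs are the rows of a Hadamard matrix of order $M$. Functions of level $l$ have supremum norm $O(2^{-ls})$. So $\mathcal H$ has covering numbers $O(t^{-d/s})$, and it is of VC type.

By hypercontractivity and the Paley–Zygmund inequality, a Gaussian polynomial $U$ of degree at most $m$ satisfies

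$$\mathbb P\big(|U|\ge\tfrac12\|U\|_2\big)\ge c_*,\qquad c_*=\tfrac9{16}\,9^{-m}.$$

Choose the smallest $l$ with $n/M\le c_*/2$, so that $M\asymp n$. Put

$$T_a=\sum_i\chi(2^lx_i-a),\qquad U_a=\mathbb ET_a+2^{ls}\sqrt n\,Y_n(\chi_a).$$

Since $\mathbb P(T_a\ne0)\le c_*/2$, we have $\mathbb E|T_a-U_a|\ge c_*\|U_a\|_2/4$. Also $\mathbb E|T_a-U_a|\ge\mathbb ET_a-\|U_a\|_2$, and $\mathbb ET_a\ge c$. Combining these bounds gives $\mathbb E|T_a-U_a|\ge c'$. With $E_a=(X_n-Y_n)(\chi_a)$, it follows that

$$\mathbb E\sum_a|E_a|\ge c'M2^{-ls}n^{-1/2}\ge c''n^{1/2-s/d}.$$

Maximizing over all sign patterns proves the bound for the Hölder ball. For $\mathcal H$, the orthogonality of the Hadamard rows gives

$$\|X_n-Y_n\|_{\mathcal H}\ge\Big(\sum_aE_a^2\Big)^{1/2}\ge M^{-1/2}\sum_a|E_a|.$$

Taking expectations proves the first bound.

**Part (b).** Put $w_i=g(x_i)/\sqrt n$. Then

$$\max_i|w_i|\le\Lambda N^{-1/2},\qquad\sum_iw_i^2\le\Lambda,\qquad\Big|\sum_iw_i^{k+2}\Big|\ge \Lambda^{-1}N^{-k/2}.$$

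Let $\Delta\ne0$ be the difference between the cumulants of order $k+2$. For large $N$, the logarithms of $\mathbb Ee^{\mathrm iR_n(g)}$ and $\mathbb Ee^{\mathrm iR'_n(g)}$ are bounded. By Taylor's formula, they differ by

$$\frac{\mathrm i^{k+2}\Delta}{(k+2)!}\sum_iw_i^{k+2}+O\big(N^{-(k+1)/2}\big).$$

So the two expectations differ by at least $cN^{-k/2}$. Under any coupling, they differ by at most $\mathbb E|R_n(g)-R_n'(g)|$. ∎

## References

[1] Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. *Bernoulli* 22.

[2] Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. *Probab. Theory Related Fields* 72.

[3] Beck, J. (1985). Lower bounds on the approximation of the multivariate empirical process. *Z. Wahrsch. Verw. Gebiete* 70.

[4] Bobkov, S. G. (2018). Berry–Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances. *Probab. Theory Related Fields* 170.

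[5] Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.

[6] Cattaneo, M. D. and Yu, R. (2024). Strong approximations for empirical processes indexed by Lipschitz functions. arXiv:2406.04191.

[7] Cornalba, F. and Fischer, J. (2023). The Dean–Kawasaki equation and the structure of density fluctuations in systems of diffusing particles. *Arch. Ration. Mech. Anal.* 247.

[8] Cornish, E. A. and Fisher, R. A. (1938). Moments and cumulants in the specification of distributions. *Rev. Inst. Internat. Statist.* 5.

[9] Davie, A. M. (2014). KMT theory applied to approximations of SDE. In *Stochastic Analysis and Applications 2014*. Springer.

[10] Demko, S. (1977). Inverses of band matrices and local convergence of spline projections. *SIAM J. Numer. Anal.* 14.

[11] Esseen, C.-G. (1958). On mean central limit theorems. *Kungl. Tekn. Högsk. Handl. Stockholm* 121.

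[12] Götze, F. (1985). Asymptotic expansions in functional limit theorems. *J. Multivariate Anal.* 16.

[13] Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

[14] Koike, Y. (2026). High-dimensional bootstrap and asymptotic expansion. *Probab. Theory Related Fields*.

[15] Koltchinskii, V. I. (1994). Komlós–Major–Tusnády approximation for the general empirical process and Haar expansions of classes of functions. *J. Theoret. Probab.* 7.

[16] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32.

[17] Fan, J. and Gijbels, I. (1996). *Local Polynomial Modelling and Its Applications*. Chapman & Hall.

[18] Lüscher, M. (2010). Trivializing maps, the Wilson flow and the HMC algorithm. *Comm. Math. Phys.* 293.

[19] Moser, J. (1965). On the volume elements on a manifold. *Trans. Amer. Math. Soc.* 120.

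[20] Rio, E. (1994). Local invariance principles and their application to density estimation. *Probab. Theory Related Fields* 98.

[21] Rio, E. (2011). Asymptotic constants for minimal distance in the central limit theorem. *Electron. Commun. Probab.* 16.

[22] Röllin, A. and Ross, N. (2015). Local limit theorems via Landau–Kolmogorov inequalities. *Bernoulli* 21.
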